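# Subexponential Approximation Ratios for High-Dimensional Cutting Stock with Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two classical problems on packing $d$-dimensional boxes into unit cubes, where the boxes come in $n$ types and may be rotated by 90 degrees. In Cutting Stock ($d$-CS), every type has a demand, and all demands must be met with the fewest cubes. In Unbounded Knapsack ($d$-UK), every type has a profit, and one cube must be filled with maximum profit.

For general boxes, the known approximation ratios are exponential in $d$. For large $d$, the best one for $d$-CS is about $1.691^{d-1}$, due to Caprara (Math. Oper. Res., 2008) and extended to rotations by Sharma (FSTTCS, 2021). We remove this exponential dependence. For every fixed $d$, we give a polynomial-time algorithm for $d$-CS that uses at most $R(d)\cdot\mathrm{OPT}+n$ cubes, where
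$$R(d)=2^{O(d^{3/4}\sqrt{\log d})}.$$
We also give an $R(d)$-approximation for $d$-UK. The shapes are arbitrary and the cubes are not enlarged.

We further show that no subexponential ratio can be obtained by rounding side lengths to a fixed grid, or by using $2^{o(d)}$ types per cube. Because of the additive term $n$, our results leave bin packing with unit demands open.

## 1 Introduction

Cutting ordered pieces from standard stock is one of the oldest problems in combinatorial optimization. Gilmore and Gomory [12] modelled it by a linear program with one variable for each cutting pattern, and later extended the model to two and more dimensions [13]. This *configuration LP* is now a central tool for packing problems, both in practice and in the design of approximation algorithms. In the plane it can be solved almost optimally [2]. Much less is known in higher dimensions.

In this paper, we consider the two problems behind this LP. The input consists of $n$ box *types*, each given by $d$ rational side lengths in $(0,1]$. A *bin* is a unit cube, and boxes are placed in it parallel to the axes and without overlap.

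- In **Cutting Stock** ($d$-CS), type $i$ has an integer demand $b_i\ge1$. The goal is to pack $b_i$ copies of every type $i$ into the minimum number of bins.
- In **Unbounded Knapsack** ($d$-UK), type $i$ has a profit $p_i\ge0$. The goal is to pack one bin with maximum total profit, using any number of copies of each type.

The second problem is the pricing problem of the configuration LP for the first. *With rotations*, the side lengths of each copy may be permuted arbitrarily. Throughout, $d$ is a constant, numbers are encoded in binary, and packings are output in compact form. We say that an algorithm for $d$-CS has *ratio* $R$ if it uses at most $R\cdot\mathrm{OPT}+n$ bins. The term $n$ is the usual cost of rounding the configuration LP, and it becomes negligible as the demands grow.

The known guarantees in high dimension come from bin packing, where every box is listed individually. They rest on the harmonic rounding of Lee and Lee [19], which loses a factor $T_\infty\approx1.691$ per axis. Csirik and van Vliet [9] obtained the asymptotic ratio $T_\infty^d+\varepsilon$, and Caprara [6] improved it to $T_\infty^{d-1}+\varepsilon$. Sharma [22] obtained the latter ratio with rotations. For $d=3$ without rotations, Kar, Khan, and Rau [17] achieved $3T_\infty/2+\varepsilon$. They expect their method to give $3T_\infty^{d-2}/2$ for larger $d$. For $d$-UK, the harmonic bound shows that the best grid of copies of a single type is a $(T_\infty^d+\varepsilon)$-approximation.

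Better results exist for special shapes. For example, hypercubes admit approximation schemes in every fixed dimension [3, 16]. For general boxes, however, all of the above ratios are exponential in $d$. The dependence on $d$ is among the main open problems in the survey of Christensen, Khan, Pokutta, and Tetali [8].

### 1.1 Our contribution

We show that, with rotations, neither problem requires an exponential ratio.

**Theorem 1.** *For every fixed $d\ge2$, there is a polynomial-time algorithm for $d$-CS with rotations that uses at most $R(d)\cdot\mathrm{OPT}+n$ bins, where $R(d)=2^{O(d^{3/4}\sqrt{\log d})}$.*

Thus the ratio is below $(1+\varepsilon)^d$ for every $\varepsilon>0$ once $d$ is large. If the order for each type has total volume at least $1/R(d)$, then $n\le R(d)\cdot\mathrm{OPT}$, and the absolute ratio is at most $2R(d)$.

**Theorem 2.** *For every fixed $d\ge2$, there is a polynomial-time $R(d)$-approximation algorithm for $d$-UK with rotations.*

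To our knowledge, these are the first subexponential ratios for arbitrary boxes in bins that are not enlarged. Both follow from a structural result (Theorem 13). At a loss of $R(d)$, any packing can be replaced by a bounded number of *blocks*, each a grid of identical boxes. Such packings can be enumerated.

We now outline the proof. If all sides are bounded from below, a bin holds a bounded number of boxes and enumeration is exact. So the difficulty lies in *thin* sides. We would like to cut each axis into short cells, sample one position per cell, and fill the cell with copies of the thin sides found there. This requires moving the other boxes slightly. But the long sides may fill the axis exactly, and then they cannot move. Making room by rounding costs a constant factor on every axis.

Our first idea is to apply linear grouping to the $d$ sides of a *single box*. This is possible because a rotation can move each side into the place of a longer one. After giving up about $\sqrt d$ axes, every box has only about $\sqrt d$ distinct side lengths above a small threshold. At a further subexponential cost, all boxes have approximately the same lengths.

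Our second idea exploits this common set of lengths. The points of an axis that can be reached from $0$ by a few of these lengths form a set of tiny measure, which we call a *ball*. We leave the ball fixed, so that exact fits inside it survive. We move the rest of the axis slightly toward $0$, which creates room for the cells. The only long sides that are damaged are those leaving the ball. If the radius is chosen at random among $K$ values, each long side is damaged with probability at most $1/K$. Thin sides in the ball are handled by a volume argument. Taking $K\approx d^{1/4}$ balances the losses.

Only the first idea uses rotations. The second gives the following result by itself.

**Theorem 3.** *Fix $d\ge2$ and $m\le d$. Suppose that rotations are forbidden and every type has at most $m$ distinct side lengths. Then $d$-CS and $d$-UK admit polynomial-time algorithms with ratio $2^{O(\sqrt{md\log d})}$.*

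Finally, we show that two simpler approaches must lose an exponential factor, even with rotations.

**Theorem 4.** *Let $d$ be a multiple of $3$, and let $\Lambda=(3/2)^d/(d+1)$. There are $N$ types such that one copy of each fits into a common bin, while every bin that uses at most $q$ types contains at most $qN/\Lambda$ boxes. Moreover, for any finite set $G\subseteq(0,1]$ containing $1$, the types can be chosen so that, after all side lengths are rounded up to $G$, a bin contains at most $N/\Lambda$ boxes.*

| Problem | Previous best for large $d$ | Our result |
|---|---|---|
| $d$-CS with rotations | $T_\infty^{d-1}+\varepsilon$ [22] | $2^{O(d^{3/4}\sqrt{\log d})}$ |
| $d$-UK with rotations | $T_\infty^{d}+\varepsilon$ (implicit in [22]) | $2^{O(d^{3/4}\sqrt{\log d})}$ |
| $d$-CS without rotations, at most $m$ lengths per type | $T_\infty^{d-1}+\varepsilon$ [6] | $2^{O(\sqrt{md\log d})}$ |

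*Table 1: Summary of results. For $d$-CS, the additive term is a constant in [6, 22] and is $n$ in our results.*

Our results have two limitations. First, they fall short of a subexponential ratio for bin packing itself, since the bound of Theorem 1 is trivial when all demands equal $1$. Second, they concern the growth in $d$. The ratio improves on $T_\infty^{d-1}$ only for very large $d$, and the exponent of the running time is $2^{O(d^3)}$.

**Organization of the paper.** Section 2 introduces block packings. Section 3 proves the structural result for boxes with few side lengths. Section 4 extends it to all boxes with rotations and proves Theorems 1–3. Section 5 proves Theorem 4, and Section 6 concludes.

### 1.2 Related work

In one dimension, cutting stock is polynomially solvable for a constant number of types [14]. In two dimensions, Bansal, Caprara, Jansen, Prädel, and Sviridenko [2] solved the configuration LP up to a factor $1+\varepsilon$. Bansal and Khan [4] used this to obtain an asymptotic $1.406$-approximation for bin packing, and they also proved lower bounds for rounding-based algorithms. Theorem 4 is a high-dimensional bound in the same spirit. For knapsack with unit supplies, see [18] for recent results in two dimensions and [15] for three dimensions. Chlebík and Chlebíková [7] gave explicit hardness constants in low dimension. Ray and Sandeep [21] showed that bin packing without rotations is NP-hard to approximate within $d^{1-\varepsilon}$ when $d$ is part of the input.

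Our proofs adapt several known techniques:

- Linear grouping is due to Fernandez de la Vega and Lueker [11], who apply it across different items.
- Removing medium sizes by a shifting argument is standard, see, e.g., [3, 17].
- Transforming a packing one axis at a time is in the spirit of Fekete and Schepers [10].
- Choosing the radius of a ball so that few edges leave it comes from graph algorithms, as in Baker's layering [1] and the region growing of Leighton and Rao [20].

## 2 Preliminaries

Logarithms are to base $2$. For $A,B\subseteq\mathbb R$, let $A+B=\{x+y:x\in A,\ y\in B\}$. A *box* is a product of $d$ closed intervals of positive length, called its *sides*. Two boxes have disjoint interiors if and only if they are *separated* along some axis. This means that, on this axis, the side of one box ends no later than the side of the other begins.

Let $v_i$ be the volume of type $i$. Given profits, let $\rho=\max_i p_i/v_i$. A *slot* is a box in $[0,1]^d$ together with one copy of a type placed inside it. The profit of the slot is the profit of this copy, so it is at most $\rho$ times the volume of the slot. A *slot packing* $\mathcal S$ is a finite family of slots with disjoint interiors, and $p(\mathcal S)$ is their total profit. Every packing of a bin is a slot packing.

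### 2.1 Block packings

A *block* is a $k_1\times\dots\times k_d$ grid of identically oriented copies of one type. Let $\Gamma\subseteq(0,1]$ be a finite set of rationals with $1\in\Gamma$. A block whose copies have side lengths $(\ell_1,\dots,\ell_d)$ is *$\Gamma$-regular* if, for every axis $a$, either $k_a=1$ or $k_a=\lfloor g/\ell_a\rfloor\ge1$ for some $g\in\Gamma$. An *$(M,\Gamma)$-packing* consists of at most $M$ such blocks, placed in one bin with disjoint interiors.

**Lemma 5.** *There is a $(1,\Gamma)$-packing of profit at least $2^{-d}\rho$.*

*Proof.* Take a type attaining $\rho$ and put $k_a=\lfloor1/\ell_a\rfloor\ge1/(2\ell_a)$. This block has volume at least $2^{-d}$. ∎

**Lemma 6.** *For fixed $d$, $M$, and $\Gamma$, one can list in polynomial time all multisets of at most $M$ $\Gamma$-regular blocks that fit into a bin, together with a placement for each.*

*Proof.* There are at most $n\cdot d!\cdot(|\Gamma|+1)^d$ regular blocks, and hence polynomially many multisets. To test a multiset, guess for every pair of blocks an axis that separates them and their order along it. There are at most $(2d)^{M^2}$ guesses.

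Each guess defines a precedence graph on every axis. The guess is feasible exactly when all these graphs are acyclic and the side lengths along every directed path sum to at most $1$. In that case, longest paths give the coordinates. ∎

### 2.2 Stretching the axes

For a nondecreasing map $\varphi:[0,1]\to[0,1]$ and an interval $I=[x,y]$, write $\varphi(I)=[\varphi(x),\varphi(y)]$. Given one such map $\varphi_a$ for each axis, the *image* of a box $\prod_a I_a$ is $\prod_a\varphi_a(I_a)$.

**Lemma 7.** *Boxes with disjoint interiors have images with disjoint interiors.*

*Proof.* Suppose that two boxes are separated along axis $a$, with one side ending at $y$ and the other beginning at $x'\ge y$. Then $\varphi_a(y)\le\varphi_a(x')$. ∎

## 3 Block packings for boxes with few side lengths

Fix integers $1\le m\le d$ and $2\le K\le d$. Define
$$\eta=(2d)^{-2K},\qquad \beta=\eta/4,\qquad \theta_0=\eta,\qquad \theta_{t+1}=\beta^2\theta_t/2,$$
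and
$$\Gamma=\{1\}\cup\{\beta\theta_t:0\le t<2d\},\qquad M=\theta_{2d}^{-d}.$$
These constants depend only on $d$ and $K$. This section proves the following proposition. The proof does not rotate any copy.

**Proposition 8.** *Let $\mathcal S$ be a slot packing in which every slot has at most $m$ distinct side lengths in $[\eta,1]$. Then there is an $(M,\Gamma)$-packing of profit at least*
$$\eta^m\cdot2^{-4-4d/K}\cdot p(\mathcal S).$$

### 3.1 Classifying the sides

We first pass to slots that have approximately the same side lengths and no sides of medium length.

**Lemma 9.** *There are a set $E$, an index $0\le t<2d$, and a family $\mathcal S_1\subseteq\mathcal S$ with the following properties.*

1. *$E$ is a union of at most $m+1$ closed intervals of length $\eta$, one of which is $[0,\eta]$.*
2. *Every side length of every slot in $\mathcal S_1$ lies in $E\setminus(\theta_{t+1},\theta_t]$.*
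3. *$p(\mathcal S_1)\ge\eta^m p(\mathcal S)/2$.*

*Proof.* Divide $[0,1]$ into $1/\eta$ closed cells of length $\eta$. Assign to each slot an $m$-tuple of cells that covers its side lengths in $[\eta,1]$. There are $\eta^{-m}$ tuples, so the slots of some tuple carry at least an $\eta^m$ fraction of the profit. Let $E$ be the union of $[0,\eta]$ and the cells of this tuple.

Each of these slots has a side length in at most $d$ of the $2d$ disjoint ranges $(\theta_{t+1},\theta_t]$. Hence, for some $t$, the slots with no side length in the $t$-th range carry at least half of their total profit. Let $\mathcal S_1$ be these slots. ∎

For this index $t$, put
$$\delta=\theta_t,\qquad \gamma=\beta\delta,\qquad \mu=\beta\gamma/2=\theta_{t+1}.$$
Every side of a slot in $\mathcal S_1$ is either *long*, with length greater than $\delta$, or *thin*, with length at most $\mu$.

### 3.2 Growing a ball

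Define the *balls*
$$B_0=\{0\},\qquad B_{j+1}=B_j+E+[0,\eta].$$
Since $0\in E$, they are nested. By induction, $B_j$ is a union of at most $(m+1)^j$ closed intervals of length $2j\eta$.

Call a side *marked* if it is thin and its left endpoint lies in $B_{K-1}+[0,\eta]$. Let
$$s=\left\lceil\frac{2d}{K\log(2d)}\right\rceil,$$
and let $\mathcal S_2$ consist of the slots in $\mathcal S_1$ with fewer than $s$ marked sides.

**Lemma 10.** *We have $p(\mathcal S_1\setminus\mathcal S_2)\le2^{-d}\rho$.*

*Proof.* Since $\mu\le\eta$, every marked side is contained in $Z=B_{K-1}+[0,2\eta]$. The measure of $Z$ is at most
$$(m+1)^{K-1}\cdot2K\eta\le(2d)^K\eta=(2d)^{-K}.$$
Every point of a slot in $\mathcal S_1\setminus\mathcal S_2$ has at least $s$ coordinates in $Z$. The points of $[0,1]^d$ with this property have total volume at most
$$\binom ds(2d)^{-Ks}\le2^d\cdot2^{-2d}=2^{-d}.$$
The slots have disjoint interiors, and each has profit at most $\rho$ times its volume. The claim follows. ∎

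### 3.3 Stretching one axis

The next lemma is the main step. It gives a random map that usually preserves a long side and that expands a random sample of the thin sides. The number $k(I)$ records how many times we will use the side $I$.

**Lemma 11.** *There are a random nondecreasing map $\varphi:[0,1]\to[0,1]$ and random integers $k(I)\ge0$, one for each side $I$ of a slot in $\mathcal S_1$, with the following properties.*

1. *If $I$ is long and $k(I)\ge1$, then $k(I)=1$ and $|\varphi(I)|\ge|I|$.*
2. *If $I$ is thin and $k(I)\ge1$, then $k(I)=\lfloor g/|I|\rfloor$ and $|\varphi(I)|\ge g$ for some $g\in\{\gamma,1\}$.*
3. *If $I$ is marked, then $\mathbb E[k(I)]\ge1/(2d)$. Otherwise, $\mathbb E[k(I)]\ge(1-1/d)(1-1/K)$.*

*Proof.* Write $I=[x,y]$ and $\ell=y-x$. Choose $\xi$ uniformly from $[0,1)$. Independently, choose the *point map* with probability $1/d$ and the *ball map* otherwise.

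**The point map.** Let $\varphi(z)=0$ for $z\le\xi$ and $\varphi(z)=1$ for $z>\xi$. Put $k(I)=\lfloor1/\ell\rfloor$ if $I$ is thin and $x\le\xi<y$, and put $k(I)=0$ otherwise. Properties 1 and 2 hold. For a thin side, the conditional expectation of $k(I)$ is $\ell\lfloor1/\ell\rfloor\ge1/2$. This proves property 3 for marked sides.

**The ball map.** Choose a radius $j\in\{0,\dots,K-1\}$ uniformly and independently of $\xi$. For $z\in[0,1]$, define
$$h(z)=z-\beta(2-z),\qquad \psi(z)=\gamma\left\lfloor\frac{h(z)}{\gamma}+\xi\right\rfloor,\qquad \pi(z)=\max\bigl(B_j\cap[0,z]\bigr),$$
and let
$$\varphi(z)=\max\{\pi(z),\psi(z)\}.$$
All four functions are nondecreasing.

We have $z-2\beta\le h(z)\le z-\beta$ and $|\psi(z)-h(z)|<\gamma\le\beta$. As $\eta=4\beta$, this gives $z-\eta<\psi(z)<z$. Also, $0\le\pi(z)\le z$. Therefore $\varphi$ maps $[0,1]$ into itself and satisfies:

- **(a)** $\psi(z)\le\varphi(z)\le z$ for all $z$.
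- **(b)** $\varphi(z)=z$ if $z\in B_j$.
- **(c)** $\varphi(z)=\psi(z)$ if $z\notin B_j+[0,\eta]$, because then $\pi(z)<z-\eta$.

For a long side, put $k(I)=1$ if $|\varphi(I)|\ge\ell$. For a thin side, put $k(I)=\lfloor\gamma/\ell\rfloor$ if $|\varphi(I)|\ge\gamma$. In all other cases, put $k(I)=0$. Properties 1 and 2 hold by definition. It remains to show that every unmarked side has conditional expectation at least $1-1/K$.

*Long sides.* If $y\in B_j$, then (a) and (b) give $\varphi(y)-\varphi(x)\ge y-x$. If $x\notin B_j+[0,\eta]$, then (a) and (c) give
$$\varphi(y)-\varphi(x)\ge\psi(y)-\psi(x)>h(y)-h(x)-\gamma=(1+\beta)\ell-\gamma\ge\ell,$$
where the last step uses $\beta\ell\ge\beta\delta=\gamma$.

So $k(I)=0$ is possible only if $x\in B_j+[0,\eta]$ and $y\notin B_j$. Since $\ell\in E$, the first condition implies $y=x+\ell\in B_{j+1}$. Hence $y\in B_{j+1}\setminus B_j$. The balls are nested, so this holds for at most one radius $j$. Thus $k(I)=1$ with probability at least $1-1/K$.

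*Unmarked thin sides.* Here $x\notin B_j+[0,\eta]$ for every possible radius. By (a) and (c), $|\varphi(I)|\ge\psi(y)-\psi(x)$. Moreover,
$$h(y)-h(x)=(1+\beta)\ell\le2\mu\le\gamma.$$
Hence $\psi(y)-\psi(x)$ is either $0$ or $\gamma$. Since $\mathbb E[\psi(z)]=h(z)$ for every $z$, it equals $\gamma$ with probability $(1+\beta)\ell/\gamma$. The conditional expectation of $k(I)$ is therefore at least
$$(1+\beta)\,\frac{\ell}{\gamma}\left\lfloor\frac{\gamma}{\ell}\right\rfloor\ge(1+\beta)\left(1-\frac{\mu}{\gamma}\right)=(1+\beta)\left(1-\frac{\beta}{2}\right)\ge1.\qquad∎$$

### 3.4 Forming the blocks

We now stretch all axes and fill the images of the slots.

*Proof of Proposition 8.* Suppose first that $p(\mathcal S_2)<p(\mathcal S_1)/2$. By Lemmas 5 and 10, a single block has profit at least
$$2^{-d}\rho\ge p(\mathcal S_1)/2\ge\eta^m p(\mathcal S)/4,$$
and we are done. So assume that $p(\mathcal S_2)\ge p(\mathcal S_1)/2\ge\eta^m p(\mathcal S)/4$.

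Apply Lemma 11 independently on each axis $a$, obtaining a map $\varphi_a$ and integers $k_a(\cdot)$. A slot $\prod_a I_a$ in $\mathcal S_2$ *survives* if $k_a(I_a)\ge1$ for all $a$. By Lemma 7, the images of the surviving slots have disjoint interiors. All their sides have length at least $\gamma\ge\theta_{2d}$, so there are at most $M$ of them.

In each image, we place a block made from the copy in the original slot. Let $\ell'_a\le|I_a|$ be the length of this copy along axis $a$. If $I_a$ is long, we use one copy along this axis. If $I_a$ is thin, we use $\lfloor g/\ell'_a\rfloor\ge k_a(I_a)$ copies, with $g$ as in property 2. The block fits into the image, is $\Gamma$-regular, and contains at least $\prod_a k_a(I_a)$ copies. Thus every outcome gives an $(M,\Gamma)$-packing.

A slot in $\mathcal S_2$ has at most $s-1$ marked sides, and $s-1<2d/(K\log(2d))$. By independence and property 3,
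$$\mathbb E\Bigl[\prod_a k_a(I_a)\Bigr]\ge\Bigl(1-\frac1d\Bigr)^d\Bigl(1-\frac1K\Bigr)^d(2d)^{-(s-1)}\ge\frac14\cdot4^{-d/K}\cdot4^{-d/K}.$$
Here we used $(1-1/q)^q\ge1/4$ for $q\ge2$. The expected profit is therefore at least $2^{-2-4d/K}p(\mathcal S_2)$. Some outcome attains this value, which proves the proposition. ∎

## 4 Subexponential approximation for $d$-UK and $d$-CS

In this section, we prove Theorems 1–3. We keep the notation $K$, $\eta$, $M$, and $\Gamma$ from Section 3.

### 4.1 Grouping the sides of a box

With rotations, any packing can be made to satisfy the hypothesis of Proposition 8 for a small value of $m$.

**Lemma 12.** *Let $1\le r\le d$ be an integer, and suppose that rotations are allowed. For every packing of profit $P$, there is a slot packing of profit at least $\eta^{2r}P$ in which every slot has at most $\lfloor d/r\rfloor+1$ distinct side lengths in $[\eta,1]$.*

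*Proof.* Consider a copy in the packing. List its side lengths that are at least $\eta$ as $\ell_1\ge\dots\ge\ell_c$, and let $e_j$ be the axis along which $\ell_j$ lies. Associate with the copy the set
$$Q=\{e_j:1\le j\le c,\ j>c-r\},$$
which has $\min\{r,c\}$ elements. There are at most $(d+1)^r\le\eta^{-r}$ possible sets. Keep only the copies with the most profitable set $Q$.

Choose a uniformly random point of $[0,1]^Q$. Keep a copy if its projection to the axes in $Q$ contains this point in its interior. Each copy is kept with probability at least $\eta^{|Q|}\ge\eta^r$. Fix a point for which the kept copies have profit at least $\eta^{2r}P$. No two of them are separated along an axis in $Q$, so any two are separated along an axis outside $Q$.

Replace each kept copy by a box with the following sides.

- On every axis in $Q$, the side is $[0,1]$.
- On axis $e_j$ with $j\le c-r$, the side keeps its left endpoint and gets length $\ell_{r\lceil j/r\rceil}$.
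- On every other axis, the side is unchanged and has length less than $\eta$.

For $j\le c-r$, we have $j\le r\lceil j/r\rceil<j+r\le c$. Hence the new length is defined and satisfies
$$\ell_{j+r}\le\ell_{r\lceil j/r\rceil}\le\ell_j.$$
By the second inequality, no side outside $Q$ has grown. So the new boxes have disjoint interiors.

By the first inequality, the new box can hold a rotated version of the original copy. Place $\ell_{j+r}$ along $e_j$ for each $j\le c-r$. Place the $\min\{r,c\}$ longest sides along the axes in $Q$, and leave the sides shorter than $\eta$ on their axes. Thus each new box is a slot of the same profit. Its side lengths in $[\eta,1]$ are among $1,\ell_r,\ell_{2r},\dots$, which gives at most $\lfloor d/r\rfloor+1$ values. ∎

We can now state the structural theorem.

**Theorem 13.** *For every $d\ge2$, there are an integer $M=2^{O(d^3)}$, a finite set $\Gamma$, and a number $R(d)=2^{O(d^{3/4}\sqrt{\log d})}$, all computable from $d$, with the following property. Every instance of $d$-UK with rotations has an $(M,\Gamma)$-packing of profit at least $\mathrm{OPT}/R(d)$.*

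*Proof.* Choose
$$r=\lceil\sqrt d\,\rceil,\qquad m=\min\{d,r+1\},\qquad K=\max\left\{2,\left\lceil\frac{d^{1/4}}{\sqrt{\log(2d)}}\right\rceil\right\}.$$
Then $2\le K\le d$ and $\lfloor d/r\rfloor+1\le r+1$. Apply Lemma 12 to an optimal packing, and then apply Proposition 8. The profit decreases by a factor of at most $\eta^{-(2r+m)}2^{4+4d/K}$. The logarithm of this factor is
$$(2r+m)\cdot2K\log(2d)+4+\frac{4d}{K}=O\bigl(d^{3/4}\sqrt{\log d}\bigr).$$
Finally, $\log M=d\log(1/\theta_{2d})=O(d^2K\log d)=O(d^3)$. ∎

### 4.2 The algorithms

Let $\mathcal B$ be the list produced by Lemma 6 for the values $M$ and $\Gamma$ of Theorem 13. This list has polynomial size and does not depend on profits or demands.

*Proof of Theorem 2.* Return the most profitable packing in $\mathcal B$. By Theorem 13, its profit is at least $\mathrm{OPT}/R(d)$. ∎

*Proof of Theorem 1.* For $C\in\mathcal B$, let $a_{iC}$ be the number of copies of type $i$ in $C$. Consider the configuration LP restricted to $\mathcal B$:
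$$\min\sum_{C\in\mathcal B}x_C\qquad\text{s.t.}\qquad\sum_{C\in\mathcal B}a_{iC}\,x_C\ge b_i\quad(i=1,\dots,n),\qquad x\ge0.$$
It is feasible because a single copy is a regular block. We compute an optimal basic solution in polynomial time. This solution has at most $n$ nonzero entries. We open $\lceil x_C\rceil$ bins with packing $C$ for each $C$, and discard surplus copies. If $L$ is the optimal value of the LP, we use at most $L+n$ bins.

It remains to bound $L$. By duality, there is a vector $y\ge0$ with $\sum_i b_iy_i=L$ and $\sum_i a_{iC}\,y_i\le1$ for all $C\in\mathcal B$. Regard $y_i$ as the profit of type $i$. Then every $(M,\Gamma)$-packing has profit at most $1$. By Theorem 13, every packing of one bin has profit at most $R(d)$. Summing over the bins of an optimal solution gives
$$L=\sum_i b_iy_i\le R(d)\cdot\mathrm{OPT}.\qquad∎$$

**Overall algorithm.** We enumerate all bins that consist of at most $M$ regular blocks. For $d$-UK, we return the best of them. For $d$-CS, we solve the configuration LP over these bins and round a basic solution up. Both algorithms are deterministic. The grouping, the balls, and the random maps occur only in the analysis.

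### 4.3 Packing without rotations

When the types already have few side lengths, Lemma 12 is not needed.

*Proof of Theorem 3.* We show that some $(M,\Gamma)$-packing without rotations has profit at least $2^{-O(\sqrt{md\log d})}\,\mathrm{OPT}$, for constants $M$ and $\Gamma$ depending only on $d$ and $m$. The algorithms of Section 4.2 then apply, with $\mathcal B$ restricted to blocks in the given orientation.

If $m\log(2d)\ge d$, use Lemma 5. Since $\mathrm{OPT}\le\rho$, the loss is at most $2^d\le2^{\sqrt{md\log(2d)}}$.

Otherwise, let $K=\bigl\lceil\sqrt{d/(m\log(2d))}\,\bigr\rceil$, so that $2\le K\le d$. An optimal packing satisfies the hypothesis of Proposition 8. The logarithm of the loss is at most
$$2mK\log(2d)+4+\frac{4d}{K}=O\bigl(\sqrt{md\log d}\bigr).\qquad∎$$

## 5 Lower bounds for rounding and for few types

In this section, we prove Theorem 4. The packing below follows the extremal example for Bollobás's theorem on set pairs [5].

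*Proof of Theorem 4.* Let $k=d/3$ and $N=\binom dk$. The largest term of the sum $3^d=\sum_j\binom dj2^{d-j}$ is the one with $j=k$. Hence $N\,2^{d-k}\ge3^d/(d+1)$, that is, $2^k\le N/\Lambda$.

Choose a rational $0<\sigma\le1/(12N)$. For $i=1,\dots,N$, let type $i$ have $d-k$ sides of length $u_i$ and $k$ sides of length $w_i$, where
$$u_i=\tfrac12+i\sigma,\qquad w_i=\tfrac12-(i-1)\sigma.$$

*One copy of each type fits.* Let $S_1,\dots,S_N$ be the $k$-element sets of axes. Give the copy of type $i$ the side $[1-w_i,1]$ on the axes in $S_i$ and the side $[0,u_i]$ on the other axes. For $i<i'$, there is an axis in $S_{i'}\setminus S_i$. The two copies are separated along it, because $u_i\le1-w_{i'}$.

*A bin holds at most $2^k$ copies of type $i$.* Consider the two points
$$z_\pm=\tfrac12\pm\bigl(i-\tfrac12\bigr)\sigma.$$
Every subinterval of $[0,1]$ of length $u_i$ contains both points in its interior. The two points cut $[0,1]$ into three pieces, each shorter than $w_i$. So every subinterval of length $w_i$ contains at least one of them in its interior. In any orientation, a copy of type $i$ therefore contains at least $2^{d-k}$ of the $2^d$ points of $\{z_-,z_+\}^d$ in its interior. Hence at most $2^k$ copies fit, and a bin with at most $q$ types holds at most $q2^k\le qN/\Lambda$ boxes.

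*Rounding.* Given $G$, choose $\sigma$ so small that $G$ has no element other than $1/2$ within distance $N\sigma$ of $1/2$. Then all $N$ types are rounded up to the same box, and this box contains a copy of type $1$. So at most $2^k\le N/\Lambda$ rounded boxes fit into a bin. ∎

Give these types unit profits, or equal and large demands. Then any subexponential approximation must put exponentially many different types into some bin. In particular, the number of blocks in Theorem 13 cannot be subexponential in $d$.

## 6 Conclusion

We obtained subexponential approximation ratios for $d$-dimensional cutting stock and unbounded knapsack with rotations. The key steps were to group the sides within each box and to preserve exact fits on a sparse subset of each axis.

The main open question is whether bin packing with rotations also has a subexponential asymptotic ratio when all demands are $1$. Our proof fills every block with identical copies. Filling a block with distinct boxes of nearly equal size can destroy the exact fits that the proof preserves.

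It is also open whether Theorem 1 holds for general boxes without rotations, and whether its ratio can be reduced to a polynomial in $d$.
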